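\documentclass[showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The gap between Clausius and Sackur-Tetrode entropies in interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Clausius entropy of a finite ideal gas differs from its statistical entropy, even when the latter contains the factor $N!$. We extend this discrepancy to arbitrary interactions and determine its least possible size. For any classical or quantum system with a concave limiting entropy, the Clausius entropy of the open system exceeds the volume entropy by at least $k_{\mathrm B}\ln(2\pi N\sqrt{c_v\chi})$, asymptotically and on average over any range of densities and energies. Here $c_v$ and $\chi$ are the reduced specific heat and compressibility. No analyticity, clustering or central limit theorem is assumed, and phase transitions are included. For classical systems the entropy change in the Gibbs scenario obeys the same bound with $\pi$ in place of $2\pi$. For locally stable potentials of finite range, both quantities are at least $k_{\mathrm B}\ln N-C$ at every state, and both bounds are attained at low density. For these potentials no substitute for $N!$, be it $N^N$ or any other, resolves the Gibbs paradox unless the gas is ideal.
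\end{abstract}

\maketitle

\section{Introduction}

Take two identical vessels of volume $V$, each holding $N$ particles of the same gas at energy $U$, and open a valve between them. Thermodynamics regards this process as reversible, yet the logarithm of the phase space volume grows by about $2N\ln2$. Division by $N!$ removes most of this change, but not all of it. Consider a monoatomic ideal gas in $d$ dimensions. We put $a=d/2$ and $k_{\mathrm B}=1$, and choose units in which the thermal wavelength is $T^{-1/2}$. The finite-$N$ form of the Sackur-Tetrode entropy and the Clausius entropy are then
\begin{equation}\label{ideal}
S=\ln\frac{V^NU^{aN}}{N!\,\Gamma(aN+1)}\,,\qquad
S_{\mathrm C}=N\Big[\ln\frac VN+a\ln\frac{U}{aN}+a+1\Big]\,.
\end{equation}
By Stirling's formula, $S_{\mathrm C}-S=\ln(2\pi N\sqrt a)+o(1)$, and opening the valve raises $S$ by $\ln(\pi N\sqrt a)+o(1)$.

Oikonomou and Bagci \cite{OB} derived $S_{\mathrm C}$ in Eq.~(\ref{ideal}), up to its constant, from extensivity. They stressed that it agrees with the statistical entropy only in the thermodynamic limit. They also proposed that exact agreement calls for the divisor $N^N$, and left its justification open. Their analysis is confined to the ideal gas, as are the later comparisons in Refs.~\cite{Lairez,Wu}. Operational arguments have since singled out $N!$ for small systems \cite{MU,SHNY,Tasaki}. In particular, Sasa, Hiura, Nakagawa and Yoshida \cite{SHNY} obtained it for interacting particles from the quasi-static work of splitting a system in two. These arguments fix the divisor, but do not estimate the discrepancy that remains.

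For interacting systems one expects the discrepancy to follow from Gaussian fluctuation theory \cite{LP,Hill}. Rigorous Gaussian corrections are available at low density \cite{PT,Scola}, or under regularity assumptions on the finite-volume free energy \cite{CO}. Such assumptions can fail at phase transitions, and are unproved for most dense systems. Lower bounds on the variance of the particle number are known at all activities \cite{Ginibre,DF}. A large variance alone, however, does not prevent a single macrostate from carrying most of the probability, and so does not give an entropy gap.

We show that the Gaussian value is a universal lower bound, whether or not the fluctuations are Gaussian. Let $c_v$ be the specific heat per particle and $\chi=T(\partial\rho/\partial P)_T$ the reduced compressibility. Our main result is that, for large $N$ and on average over any range of states,
\begin{equation}\label{informal}
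S_{\mathrm C}-S\;\geq\;\ln\big(2\pi N\sqrt{c_v\chi}\big)\,.
\end{equation}
Its precise form is Eq.~(\ref{main}). It holds for classical and quantum systems, and uses only the existence of the thermodynamic limit. To our knowledge no bound of this generality was known. The ideal gas, with $c_v=a$ and $\chi=1$, is one case of equality.

Section~\ref{sec:lim} contains an inequality for functions that are extensive in the limit. Section~\ref{sec:cl} derives Eq.~(\ref{informal}) from it, bounds the set of exceptional states and establishes the cases of equality. Section~\ref{sec:gp} treats the Gibbs paradox and the $N^N$ proposal, and Section~\ref{sec:con} concludes. Throughout, $c$ and $C$ denote positive constants independent of $V$.

\section{Extensivity in the limit}\label{sec:lim}

Let $D\subset\mathbb R^q$ be open and convex. Let $F_V$ be measurable functions such that
\begin{equation}\label{TL}
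V^{-1}F_V(Vx)\longrightarrow s(x)\qquad(V\to\infty)
\end{equation}
uniformly on compact subsets of $D$, where $s$ is finite and concave. The distribution $-\partial_i\partial_js$ is then a measure $\mathcal M$ with values in the nonnegative matrices. We write $M(x)$ for the density of its absolutely continuous part. It is locally integrable, and it is minus the ordinary Hessian wherever $s$ is smooth.

Let $\lambda$ be a product of $q$ measures, each of which is Lebesgue measure on $\mathbb R$ or counting measure on $\mathbb Z$. We define
\begin{equation}\label{L}
\delta(x,Y)=F_V(Vx+Y)+F_V(Vx-Y)-2F_V(Vx)\,,\qquad
L_V(x)=\ln\int_{|Y|\leq V^{2/3}}e^{\delta(x,Y)}\lambda(dY)\,.
\end{equation}
By Eq.~(\ref{TL}), $L_V=o(V)$ uniformly on compact sets. A \textit{weight} is a smooth function $w\geq0$ with compact support in $D$ and integral one, and we write $\overline f=\int wf\,dx$.

The error allowed in Eq.~(\ref{TL}) is $o(V)$, far larger than the terms that we are after. Nevertheless, \textit{for every weight,}
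\begin{equation}\label{lemma}
\liminf_{V\to\infty}\Big[\,\overline{L_V}-\frac q2\ln(\pi V)\Big]\;\geq\;-\frac12\,\overline{\ln\det M}\,.
\end{equation}
The right hand side may be $+\infty$. The idea of the proof is that averaging moves the second difference from $F_V$ onto a smooth function, where it produces a factor $1/V$ that absorbs the error.

Let $A(x)$ be a smooth field of positive definite symmetric matrices. For $|Y|\leq V^{2/3}$ put
\[
p_x(Y)=(\pi V)^{-q/2}\big(\det A(x)\big)^{-1/2}\exp\big[-Y\cdot A(x)^{-1}Y/V\big]\,,
\]
and put $p_x=0$ elsewhere. This is a truncated Gaussian of covariance $VA/2$. Its mass is $m_x=\int p_x\,d\lambda=1+O(V^{-2})$, by Poisson summation and the Gaussian tail bound. Jensen's inequality gives $\int p_x(\delta-\ln p_x)\,d\lambda\leq m_xL_V-m_x\ln m_x$. Hence, uniformly on the support of $w$,
\begin{equation}\label{jensen}
L_V(x)\geq\int p_x(Y)\,\delta(x,Y)\,\lambda(dY)+\frac q2\ln(\pi V)+\frac12\ln\det A(x)+\frac q2-o(1)\,.
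\end{equation}
We average the first term with $w$ and shift the variable $x$. With $g_Y(x)=w(x)p_x(Y)$, the result is
\begin{equation}\label{shift}
\int dx\,F_V(Vx)\int\big[g_Y(x+Y/V)+g_Y(x-Y/V)-2g_Y(x)\big]\lambda(dY)\,.
\end{equation}
The inner integral vanishes outside a fixed compact subset of $D$. The $x$-derivatives of $g_Y$ up to third order are bounded by $CV^{-q/2}e^{-c|Y|^2/V}$. By Taylor's formula the bracket therefore equals $V^{-2}\sum_{ij}Y_iY_j\partial_i\partial_jg_Y(x)$, up to a remainder whose integral is $O(V^{-3/2})$. After the rescaling $Y=\sqrt V\,y$, any sums over $Y$ are Riemann sums of Gaussian integrals. The inner integral is thus
\[
\frac1{2V}\sum_{ij}\partial_i\partial_j(wA_{ij})+o(1/V)\,,
\]
uniformly in $x$. By Eq.~(\ref{TL}), the expression (\ref{shift}) converges to
$\frac12\int s\sum_{ij}\partial_i\partial_j(wA_{ij})\,dx=-\frac12\int w\,\mathrm{tr}(A\,d\mathcal M)$. The left hand side of Eq.~(\ref{lemma}) is consequently at least
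\begin{equation}\label{dual}
\frac12\int w\,(\ln\det A+q)\,dx-\frac12\int w\,\mathrm{tr}(A\,d\mathcal M)\,.
\end{equation}

It remains to optimize over $A$, as is usual for convex functionals of measures \cite{GS}. Fix $0<\epsilon<1$. Any Borel field with eigenvalues in $[\epsilon,1/\epsilon]$ is a limit of smooth fields of the same kind, almost everywhere with respect to $dx+\mathrm{tr}\,\mathcal M$. By dominated convergence, Eq.~(\ref{dual}) is a lower bound for such Borel fields too.

On a Lebesgue null set carrying the singular part of $\mathcal M$, take $A$ to be $\epsilon$ times the identity. The singular part then contributes $O(\epsilon)$. Elsewhere, take $A$ diagonal in an eigenbasis of $M$, with the best admissible eigenvalues. An eigenvalue $\kappa$ of $M$ contributes one half of
\[
\max_{\epsilon\leq t\leq1/\epsilon}\,(\ln t+1-t\kappa)\,.
\]
This is at least $1-\kappa$, which is locally integrable, and it increases to $-\ln\kappa$ as $\epsilon\to0$. Monotone convergence completes the proof of Eq.~(\ref{lemma}).

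\section{Clausius entropy for interacting systems}\label{sec:cl}

Consider a sequence of vessels with $V\to\infty$. For a classical system, let $\Phi(N,U)$ be the volume of phase space with energy at most $U$, in Planck cells and divided by $N!$. For a quantum system, let it be the number of states with energy at most $U$. The volume entropy is $S=\ln\Phi$. To a state $x=(\rho,u)$ we associate $X=(N,U)=(\lfloor\rho V\rfloor,uV)$. From now on $\lambda$ is counting measure in $N$ times Lebesgue measure in $U$.

Our standing assumption is that $S$ satisfies Eq.~(\ref{TL}) on an open convex set $D$ of states with $\rho>0$, with a limit $s$ that is concave and strictly increasing in $u$. This is the standard thermodynamic limit, established for stable and tempered interactions \cite{Ruelle}. With $\beta(x)>0$ the right derivative of $s$ in $u$, we define
\begin{equation}\label{sigma}
\sigma(x)=\frac{\beta(x)}{\rho\sqrt{\det M(x)}}\in(0,\infty]\,.
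\end{equation}
Where $s$ is smooth and $M$ is invertible, $M_{uu}=\beta^2/(\rho c_v)$ and $\det M/M_{uu}=\beta(\partial\mu/\partial\rho)_T=1/(\rho\chi)$. Hence $\sigma=\sqrt{c_v\chi}$ at such states.

Let $\theta=(\alpha,\beta)$ with $\beta>0$ and $\alpha=-\beta\mu$. The grand partition function is
\begin{equation}\label{Xi}
\Xi(\theta)=\sum_ne^{-\alpha n}\int e^{-\beta E}\,d\Phi(n,E)=\beta\int e^{-\theta\cdot X}\Phi(X)\,\lambda(dX)\,.
\end{equation}
We take as the Clausius entropy of the finite open system
\begin{equation}\label{SC}
S_{\mathrm C}(X)=\inf_\theta\big[\ln\Xi(\theta)+\theta\cdot X\big]\,,
\end{equation}
the entropy used in the thermodynamics of small systems \cite{Hill,Swendsen}. It has the properties required in Ref.~\cite{OB}. At fixed volume it satisfies $T\,dS_{\mathrm C}=dU-\mu\,dN$ exactly. It is also exactly extensive, since $k$ copies of the vessel sharing the total $kX$ have entropy $kS_{\mathrm C}(X)$. For the ideal gas $\ln\Xi=Ve^{-\alpha}\beta^{-a}$, and Eq.~(\ref{SC}) reproduces Eq.~(\ref{ideal}) at every $N$.

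The gap $\Delta_{\mathrm C}=S_{\mathrm C}-S$ is the infimum over $\theta$ of
\[
Q(\theta,X)=\ln\Xi(\theta)+\theta\cdot X-S(X)\,.
\]
We bound $Q$ in two ways. First, since $\Xi(\theta)\geq e^{-\theta\cdot X'}\Phi(X')$ for every $X'$,
\begin{equation}\label{Q1}
Q(\theta,X)\geq S(X+Y)-S(X)-\theta\cdot Y\qquad\text{for all }Y\,.
\end{equation}
Second, Eq.~(\ref{Xi}) gives $e^Q=\beta\int e^{-\theta\cdot Y}\,\Phi(X+Y)\,\Phi(X)^{-1}\lambda(dY)$. Pairing $Y$ with $-Y$ and using the inequality of the arithmetic and geometric means, we obtain
\begin{equation}\label{Q2}
Q(\theta,X)\geq\ln\beta+L_V(x)\,,
\end{equation}
where $L_V$ is formed with $F_V=S/2$.

Fix a weight and a small $h>0$, and put $b_h(x)=[s(\rho,u+h)-s(\rho,u)]/h$. This function is continuous and positive. If $\beta\leq(1-h)b_h$, then Eq.~(\ref{Q1}) with $Y=(0,hV)$ gives $Q\geq h^2b_hV-o(V)$, which exceeds $L_V+\ln b_h$ for large $V$. For the other values of $\beta$ we use Eq.~(\ref{Q2}). In both cases, for large $V$,
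\[
\Delta_{\mathrm C}\geq L_V+\ln\big[(1-h)b_h\big]
\]
on the support of $w$. We now apply Eq.~(\ref{lemma}) with $q=2$ and with $M/2$ in place of $M$. Then we let $h\to0$, so that $b_h$ increases to $\beta(x)$. This proves the main result: \textit{for every classical or quantum system satisfying the standing assumption, and for every weight,}
\begin{equation}\label{main}
\liminf_{V\to\infty}\;\overline{S_{\mathrm C}-S-\ln(2\pi N)}\;\geq\;\overline{\ln\sigma}\,.
\end{equation}
In a two-phase region $s$ is affine along the tie lines, so that $\sigma=\infty$ almost everywhere. If the weight gives positive mass to such a region, the mean gap exceeds $\ln N$ by an amount that diverges.

A large mean could be produced by a few states with a very large gap. We show next that the gap is large at most states: \textit{under the same assumption, for every compact $\mathcal K\subset D$, all large $V$ and all $t>0$,}
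\begin{equation}\label{most}
\mathrm{area}\big\{x\in\mathcal K:\ S_{\mathrm C}-S\leq\ln N-t\big\}\leq Ce^{-t}\,.
\end{equation}
The proof combines the discretization of parameters familiar from universal coding \cite{Rissanen} with Minty's change of variables \cite{Minty}.

By Markov's inequality it suffices to show that $\int_{\mathcal K}e^{-\Delta_{\mathrm C}}dx\leq C/V$. States with $\Delta_{\mathrm C}>2\ln V$ contribute $O(V^{-2})$ and can be discarded. For each remaining state choose $\theta=\theta(X)$ with $Q\leq\Delta_{\mathrm C}+1$. Applying Eq.~(\ref{Q1}) with shifts $\pm\lfloor hV\rfloor$ along both axes shows that
\begin{equation}\label{compact}
|\theta(X)|\leq C\,,\qquad\beta\geq c\,.
\end{equation}
The points $Z=V^{-1/2}X-V^{1/2}\theta(X)$ therefore occupy at most $CV$ unit squares of the plane. Pick one state $X'$ for each occupied square. Let $X$ be any state belonging to the same square, and put $r=(\theta-\theta')\cdot(X-X')$. Then $-4r\leq|Z-Z'|^2\leq2$. Since $\theta'$ and $\theta$ are optimal within $1$ for $X'$ and $X$ respectively,
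\[
\ln\Xi(\theta')+\theta'\cdot X\leq\ln\Xi(\theta)+\theta\cdot X+1-r\leq S_{\mathrm C}(X)+\tfrac52\,.
\]
Thus $e^{-\Delta_{\mathrm C}(X)}\leq e^{5/2}\,\Phi(X)\,e^{-\theta'\cdot X}/\Xi(\theta')$. By Eq.~(\ref{Xi}), the right hand side has $\lambda$-integral $e^{5/2}/\beta'\leq C$. We sum over the squares and divide by $V^2$ to pass from $\lambda(dX)$ to $dx$. This gives the required bound.

Statements about individual states need microscopic input. By a \textit{finite-range gas} we mean classical particles in a cube in $d\geq2$ dimensions, with an even pair potential $\phi$ that vanishes at distances $\geq R$ and is locally stable. The last condition means that adding a particle to a configuration of finite energy changes the potential energy $W$ by at least $-B$. It holds if $\phi\geq0$, and also if $\phi$ is bounded below and has a hard core. For these gases the standing assumption holds, with $D$ the interior of the set where $s$ is finite. Moreover \cite{Ruelle},
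\begin{equation}\label{psi}
V^{-1}\ln\Xi(\theta)\longrightarrow\psi(\theta)=\sup_{x\in D}\,[s(x)-\theta\cdot x]\,.
\end{equation}
Packing cubes at mutual distance $R$ gives $\ln\Xi\leq V'\psi$, where $V'=(V^{1/d}+R)^d$. Hence $V's(X/V')\geq S_{\mathrm C}(X)$. Our lower bounds on $\Delta_{\mathrm C}$ therefore also hold if the bulk entropy $V's(X/V')$ is taken as the Clausius entropy.

We use a conditioning argument of the type introduced by Dobrushin and Tirozzi \cite{DT}. Place $m\geq cV$ cubic cells of side $3R$ in the vessel, at mutual distances at least $R$. Call a cell \textit{simple} if it contains exactly one particle and this particle lies in the central subcube of side $R$. Such a particle has no potential energy.

In the grand canonical ensemble, the cells are independent given the particles outside them. With $\zeta=e^{-\alpha}\beta^{-a}$, the conditional partition function of a cell is at most $\exp[\zeta e^{\beta B}(3R)^d]$. The events ``empty'' and ``simple'' have weights $1$ and $\zeta R^d$. Each therefore has conditional probability at least some $\eta>0$, uniformly in the outside configuration and for $\theta$ in compact subsets of $\{\beta>0\}$.

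Let $\varphi(t,\tau)=\langle e^{it(n-N)+i\tau(H-U)}\rangle_\theta$, where $n$ is the particle number and $H$ the energy. After conditioning, each cell contributes to $\varphi$ a factor of modulus at most $1-2\eta+\eta|1+v|$, with $v=e^{it}(1-i\tau/\beta)^{-a}$. For $|t|\leq\pi$ and $|\tau|\leq1$, the quantity
\[
4-|1+v|^2=2(1-|v|^2)+|1-v|^2
\]
vanishes only at the origin. There its quadratic part, $2a\tau^2/\beta^2+(t+a\tau/\beta)^2$, is positive definite. Consequently
\begin{equation}\label{gauss}
|\varphi(t,\tau)|\leq e^{-cV(t^2+\tau^2)}\qquad(|t|\leq\pi,\ |\tau|\leq1)\,.
\end{equation}

Let $\Phi_k$ be the phase space volume of $k$ copies of the vessel that share their particles and energy but do not interact, so that $\Phi_1=\Phi$. We need only $k=1,2$. Fourier inversion gives
\begin{equation}\label{fourier}
\Phi_k(kX)=\frac{\Xi(\theta)^k\,e^{k\theta\cdot X}}{(2\pi)^2}\int_{-\infty}^{\infty}\frac{d\tau}{\beta-i\tau}\int_{-\pi}^{\pi}\varphi(t,\tau)^k\,dt\,.
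\end{equation}
The $t$-integration fixes the particle number. The kinetic energy then bounds the inner integral by $2\pi(1+\tau^2/\beta^2)^{-akN/2}$, so the range $|\tau|>1$ is exponentially small. By Eq.~(\ref{gauss}) the rest of the double integral is $O(1/V)$. Thus $Q\geq\ln V-C$ for $\theta$ in compact sets. At each state, either $\Delta_{\mathrm C}>2\ln V$ or Eq.~(\ref{compact}) applies. Therefore, \textit{for a finite-range gas and large $V$, uniformly on compact subsets of $D$,}
\begin{equation}\label{pointC}
S_{\mathrm C}-S\geq\ln N-C\,.
\end{equation}

We finally show that the constant in Eq.~(\ref{main}) cannot be improved. Suppose that, for all large $V$, $\Xi$ has no zeros in a fixed complex neighbourhood of a real point $\theta_0$ with $\beta_0>0$. This is the case at low activity, since the Mayer series converges for complex $\theta$ whenever $|\zeta|\int|e^{-\beta\phi}-1|<e^{-1-2B\,\mathrm{Re}\,\beta}$ \cite{PU}.

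Near $\theta_0$ the functions $V^{-1}\ln\Xi$ are then holomorphic. Their real parts are bounded above, because $|\Xi(\theta)|\leq\Xi(\mathrm{Re}\,\theta)$. By the Borel-Carath\'eodory inequality and Vitali's theorem, Eq.~(\ref{psi}) holds there with all derivatives. The Hessian $\Sigma$ of $\psi$ at $\theta_0$ is positive definite by Eq.~(\ref{gauss}). Legendre duality then shows that $x_0=-\nabla\psi(\theta_0)$ lies in $D$ and that $M(x_0)=\Sigma^{-1}$.

Let $X/V\to x_0$, and use in Eq.~(\ref{fourier}) the minimizer of Eq.~(\ref{SC}). It tends to $\theta_0$ and makes $\langle n\rangle=N$ and $\langle H\rangle=U$. Hence $\varphi(y/\sqrt V)\to e^{-y\cdot\Sigma y/2}$ for $y\in\mathbb R^2$. With Eq.~(\ref{gauss}) as the dominating bound, we obtain
\begin{equation}\label{exact}
\Phi_k(kX)=\frac{e^{kS_{\mathrm C}(X)}\,[1+o(1)]}{2\pi kV\beta\sqrt{\det\Sigma}}=\frac{e^{kS_{\mathrm C}(X)}\,[1+o(1)]}{2\pi kN\sigma}\,.
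\end{equation}
For $k=1$ this is the Gaussian formula $S_{\mathrm C}-S=\ln(2\pi N\sigma)+o(1)$ expected from Refs.~\cite{LP,Hill}. It holds along every convergent sequence of states, and hence locally uniformly. \textit{For a finite-range gas, Eq.~(\ref{main}) is therefore an equality for all weights supported in the zero-free region, which includes the dilute phase.}

\section{On the Gibbs paradox}\label{sec:gp}

We return to the two vessels. Opening the valve changes the volume entropy by
\begin{equation}\label{DG}
\Delta_{\mathrm G}=\ln\Phi_2(2X)-2\ln\Phi(X)\geq0\,,
\end{equation}
whereas the Clausius entropy does not change. The walls stay in place, so $\Delta_{\mathrm G}$ contains no contribution from a change of surface area. For a finite-range gas, removing a whole partition of thickness at least $R$ enlarges the phase space further. Lower bounds on $\Delta_{\mathrm G}$ thus apply to that process as well.

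Consider any classical system with potential energy $W$, not necessarily a sum of pair terms, that satisfies the standing assumption. Integration over the momenta gives
\begin{equation}\label{class}
\Phi(N,U)=\frac1{N!\,\Gamma(aN+1)}\int(U-W)_+^{aN}\,d\mathbf r\,.
\end{equation}
We first check that the finite-size inverse temperature $\beta_V=\partial S/\partial U$ converges. Let $X/V\to(\rho,u)$. The function $u'\mapsto\Phi(N,Vu')^{1/aN}$ is a multiple of the $L^{aN}$ norm of $(Vu'-W)_+$, and is therefore convex. Its limit $e^{s(\rho,u')/a\rho}$ is convex and has a concave logarithm, so it is differentiable. Derivatives of convergent convex functions converge wherever the limit is differentiable, also along convergent sequences of points \cite{Rock}. Hence $\beta_V\to\beta(\rho,u)$. Since the sequence was arbitrary, the convergence is locally uniform.

Decomposing $\Phi_2$ according to the content $X+Y$ of the first vessel, we have
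\[
\Phi_2(2X)\geq\int_{|Y|\leq V^{2/3}}\Phi(X-Y)\,\Phi(X+Y)\,\beta_V(X+Y)\,\lambda(dY)\,.
\]
Thus $\Delta_{\mathrm G}\geq L_V+\ln\beta(x)-o(1)$, where $L_V$ is now formed with $F_V=S$. By Eq.~(\ref{lemma}), \textit{for every such classical system and every weight,}
\begin{equation}\label{mainG}
\liminf_{V\to\infty}\;\overline{\Delta_{\mathrm G}-\ln(\pi N)}\;\geq\;\overline{\ln\sigma}\,.
\end{equation}
This bound is sharp too. For a finite-range gas in the zero-free region, Eq.~(\ref{exact}) with $k=1,2$ gives
\begin{equation}\label{exactG}
\Delta_{\mathrm G}=\ln\big(\pi N\sqrt{c_v\chi}\big)+o(1)\,.
\end{equation}

There is an isothermal counterpart, which also covers quantum gases. Let $Z_n$ be the canonical partition function of one vessel, including $1/n!$ in the classical case. Suppose that $V^{-1}\ln Z_{\lfloor\rho V\rfloor}$ converges locally uniformly to a concave function $-\beta f(\rho)$. The quasi-static work of decomposing the joined system into two equal parts, in the sense of Refs.~\cite{SHNY,Tasaki}, is $\mathcal W=T\ln\sum_jZ_{N+j}Z_{N-j}/Z_N^2$. Put $1/\chi=\rho\beta f''(\rho)$. Then Eq.~(\ref{lemma}) with $q=1$ gives, for every weight on the density axis,
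\begin{equation}\label{work}
\liminf_{V\to\infty}\;\overline{\beta\mathcal W-\tfrac12\ln(\pi N)}\;\geq\;\tfrac12\,\overline{\ln\chi}\,.
\end{equation}

We now show that for a finite-range gas no state escapes the paradox. Let $\mathbb P$ be the uniform probability on the region of volume $\Phi_2(2X)$, and let $n_1$ be the number of particles in the first vessel. We write $\Phi(X)^2$ by means of Eq.~(\ref{class}), and use $(U-W_1)_+(U-W_2)_+\leq\frac14(2U-W_1-W_2)_+^2$. With $\nu=aN$, this gives
\begin{equation}\label{kin}
e^{-\Delta_{\mathrm G}}\leq\frac{\Gamma(2\nu+1)}{4^\nu\,\Gamma(\nu+1)^2}\,\mathbb P(n_1=N)\leq\frac{\mathbb P(n_1=N)}{\sqrt{\pi\nu}}\,.
\end{equation}
The last step uses the duplication formula and the log-convexity of $\Gamma$.

Give both vessels the cells of Section~\ref{sec:cl}. Call a cell \textit{switchable} if one of its two copies is empty and the other is simple, and let $J$ be the number of switchable cells. Moving the particle of such a cell to the other copy, with the same position and momentum, preserves phase space volume, total energy and the set of switchable cells. Given the orbit of a configuration under these moves, $n_1$ is therefore a constant plus a binomial variable with parameters $J$ and $1/2$. As in the Littlewood-Offord problem \cite{Erdos}, each of its values has probability at most $J^{-1/2}$. Hence
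\[
\mathbb P(n_1=N)\leq(\eta^2m)^{-1/2}+\mathbb P(J<\eta^2m)\,.
\]

To bound the last term, let $\theta$ be a supergradient of $s$ at $x$. By Eq.~(\ref{psi}), $Q(\theta,X)=o(V)$, uniformly on compact subsets of $D$. Under the product of the two grand canonical measures, and given the particles outside the cells, the cells are switchable independently with probability at least $2\eta^2$. By Hoeffding's inequality, the event $J<\eta^2m$ has probability at most $e^{-2\eta^4m}$ under that measure. The density of $\mathbb P$ with respect to it is at most $e^{2Q}=e^{o(V)}$. Thus $\mathbb P(n_1=N)\leq CV^{-1/2}$. Together with Eq.~(\ref{kin}), this shows that \textit{for a finite-range gas and large $V$, uniformly on compact subsets of $D$,}
\begin{equation}\label{pointG}
\Delta_{\mathrm G}\geq\ln N-C\,.
\end{equation}
Dense and coexisting phases are included.

It remains to ask whether another divisor could do better. Replacing $N!$ by any sequence $c_N$ shifts $\Delta_{\mathrm G}$ by $\ln\binom{2N}{N}-\ln(c_{2N}/c_N^2)$, which depends on $N$ alone. The choice $c_N=N^N$ of Ref.~\cite{OB} removes only $\frac12\ln(\pi N)+o(1)$, because it leaves the gamma function in Eq.~(\ref{ideal}) untouched. The ideal gas does become exactly extensive with $c_N=N^{(a+1)N}/\Gamma(aN+1)$. By Eq.~(\ref{exactG}), this choice leaves a dilute finite-range gas with the entropy change
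\[
\tfrac12\ln(c_v\chi/a)+o(1)\,.
\]
More generally, since the shift does not depend on the state, a divisor can make the entropy change tend to zero throughout the dilute phase only if $c_v\chi$ is constant there.

Let $B_2(\beta)=\frac12\int(1-e^{-\beta\phi})\,d^dr$. The convergent virial expansion gives $c_v=a-\beta^2B_2''\rho+O(\rho^2)$ and $\chi=1-2B_2\rho+O(\rho^2)$. Therefore
\begin{equation}\label{virial}
\frac{c_v\chi}{a}=1-\rho\int\gamma\big(\beta\phi(r)\big)\,d^dr+O(\rho^2)\,,\qquad
\gamma(t)=1-\Big(1+\frac{t^2}{d}\Big)e^{-t}\,,
\end{equation}
with $\gamma(+\infty)=1$. Since $\gamma(0)=0$ and $\gamma'(t)=e^{-t}[(t-1)^2+d-1]/d>0$, the function $\gamma$ has the sign of its argument.

Suppose that $\phi$ does not vanish almost everywhere. If $\phi\geq0$, the integral in Eq.~(\ref{virial}) is positive at every temperature. If $\phi<0$ on a set of positive measure, the integral tends to $-\infty$ as $\beta\to\infty$, because $\gamma\leq1$, the range is finite and $\gamma(-\infty)=-\infty$. In both cases there is a temperature at which $c_v\chi$ varies with the density at arbitrarily low densities. We conclude that \textit{among finite-range gases, only the ideal gas admits a divisor $c_N$ for which the entropy change in the Gibbs scenario tends to zero at all dilute states.} By Eq.~(\ref{exact}), the same is true of the gap $S_{\mathrm C}-S$ when the divisor in $S$ is changed.

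\section{Conclusions}\label{sec:con}

The discrepancy that Ref.~\cite{OB} found for the ideal gas occurs in every system with a concave limiting entropy at positive temperature. Its mean size is asymptotically at least $\ln(2\pi N\sqrt{c_v\chi})$, and the states where it falls below $\ln N-t$ occupy an area $O(e^{-t})$. For classical systems the entropy change in the Gibbs scenario has the corresponding lower bound $\ln(\pi N\sqrt{c_v\chi})$. Dilute finite-range gases attain both values, so neither the coefficient of $\ln N$ nor the constant can be improved.

The constant depends on the state through two measurable response functions, whereas a divisor of the phase space volume depends only on $N$. The exact equivalence sought in Ref.~\cite{OB} can therefore be arranged for the ideal gas, but for no other finite-range gas, not even up to terms that vanish as $N\to\infty$.

Outside the zero-free region we have obtained the sharp constant only for averages over states, and the bounds for individual states carry an unspecified constant. For quantum systems we have treated the entropy gap and the isothermal work. The isolated Gibbs scenario is not covered in that case, since our argument for it uses the classical kinetic energy.

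\end{document}
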